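# Mass thresholds and the Wasserstein error of empirical measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $p\ge1$ and every probability measure $\mu$ with finite $p$-th moment on a Polish metric space, we determine the expected distance $W_p(\mu_n,\mu)$ to the empirical measure in terms of non-random quantities, up to a factor $C_p\log n$. A result of this kind was known only for $p=1$, with a factor $(\log n)^{3/2}$. A second formula has gap $\sqrt{\log n}$ for all $p$, and gap $\sqrt{\log\log n}$ for $p=1$ in doubling spaces.

## 1. Introduction

Let $(E,d)$ be a complete separable metric space, let $1\le p<\infty$, and let $\mu$ be a Borel probability measure with finite $p$-th moment. For $n\ge2$ let $X_1,\dots,X_n$ be independent with law $\mu$, and put
$$\mu_n=\frac1n\sum_{j=1}^n\delta_{X_j},\qquad \mathcal W=\big(\mathbb E\,W_p(\mu_n,\mu)^p\big)^{1/p}.$$
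The problem of describing the size of $W_p(\mu_n,\mu)$ through the geometry of $\mu$ goes back to Dudley [9].

### Previous results

Upper bounds in terms of covering numbers or moments are given in [5, 8, 10]. They need not be sharp for a given measure. Sharp results are known in special settings, such as the line [3] and the cube [1, 11]. For compact spaces, Weed and Bach [18] bound the exponent of convergence by two dimensions, which differ in general.

The best general result we know is due to Boedihardjo [4, Theorem 1.3]. Let
$$b_{k,p}=\inf_{x_1,\dots,x_k}W_p\Big(\mu,\frac1k\sum_i\delta_{x_i}\Big).$$
Then, with $k$ running over the powers of two in $[1,n]$,
$$\frac{1}{22\sqrt{\log 2n}}\max_k\sqrt{\frac kn}\,b_{k,1}\ \le\ \mathbb E W_1(\mu_n,\mu)\ \le\ 5\sum_k\sqrt{\frac kn}\,b_{k,1}.\tag{1}$$
This solves the problem for $p=1$ up to a factor of order $(\log n)^{3/2}$. For $p>1$ he obtains partial results [4, Theorem 1.6, Corollary 1.8]. They leave a polynomial gap, which can be as wide as the gap between $n^{-1/2}$ and $n^{-1/(2p)}$.

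For $p>1$ the orders of magnitude of the $b_{k,p}$ do not determine the answer. Take $p=2$ and the uniform measures on $[0,1]^3$ and on $\{1,\dots,8\}^{\mathbb N}$. (Sequence spaces carry the metric $2^{-l}$, where $l$ is the length of the common prefix.) In both spaces balls of radius $r$ have mass $\asymp r^3$, and $b_{k,2}\asymp k^{-1/3}$ by [4, Theorem 1.13] and a volume bound. Yet $\mathcal W\asymp n^{-1/3}$ for the cube [11], while $\mathcal W\gtrsim n^{-1/4}$ for the disconnected space. A formula for $p>1$ has to measure connectivity.

### New results

Call a pseudometric $\rho$ on $E$ *admissible* if it is continuous and $\rho(\cdot,x_0)\in L^1(\mu)$. For $0<t<1$, stop the closed balls around each point at the mass threshold $t$, and average the stopping radius:
$$r_t^\rho(x)=\inf\{r\ge0:\mu(B_\rho(x,r))>t\},\qquad a_\rho(t)=\int r_t^\rho\,d\mu,\qquad R_n(\rho)=\sup_{1/n\le t\le1/2}\frac{a_\rho(t)}{\sqrt{nt}}.$$

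Write $\|\cdot\|_p$ for the norm of $L^p(\mu)$. A *weight* is a Borel function $s:E\to[0,\infty)$ that is bounded on bounded sets and has $\|s\|_p<\infty$. Put
$$\kappa_s(x,y)=d(x,y)\big(d(x,y)+s(x)+s(y)\big)^{p-1},\qquad d_s(x,y)=\inf\sum_i\kappa_s(x_{i-1},x_i),$$
where the infimum is over finite chains from $x$ to $y$. Since $d_s\le\kappa_s$, the pseudometric $d_s$ is admissible. For a nonnegative functional $\Phi$ of pseudometrics define
$$\Phi^*=\sup_{s}\ \min\Big\{\Phi(d_s)^{1/p},\ \frac{\Phi(d_s)}{\|s\|_p^{p-1}}\Big\},$$
where a quotient by zero is $+\infty$. For $p=1$ we have $d_s=d$ and $\Phi^*=\Phi(d)$.

**Theorem 1.** There are constants $c_p,C_p>0$, depending only on $p$, such that
$$c_p\,R_n^*\ \le\ \mathbb E\,W_p(\mu_n,\mu)\ \le\ \mathcal W\ \le\ C_p\,(\log n)\,R_n^*.$$

The logarithm cannot be removed for $p=1$. For the uniform measure on $\{1,2,3,4\}^{\mathbb N}$ we have $R_n^*\asymp n^{-1/2}$, while the formula for $W_1$ on a tree gives $\mathcal W\asymp n^{-1/2}\log n$.

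A finer functional narrows the gap. Let
$$N_n(\rho)=\sup\int\langle F,V\rangle\,d\mu .$$
The supremum is over all $k$, all $1$-Lipschitz maps $F$ from $(E,\rho)$ to Euclidean $\mathbb R^k$, and all Borel maps $V:E\to\mathbb R^k$ with
$$\int V\,d\mu=0,\qquad |V|\le1,\qquad \int\langle v,V\rangle^2d\mu\le\frac{|v|^2}{n}\quad(v\in\mathbb R^k).\tag{2}$$
Without the condition $|V|\le1$, the supremum over $V$ would be $n^{-1/2}\operatorname{tr}\big((\operatorname{Cov}_\mu F)^{1/2}\big)$.

**Theorem 2.** Let $S_n=\|r^d_{1/n}\|_p+N_n^*$. Then
$$\frac{c_p\,S_n}{\sqrt{\log n}}\ \le\ \mathcal W\ \le\ C_p\,S_n.$$
Suppose that $p=1$ and that every ball of $E$ is covered by $2^D$ balls of half its radius, where $D\ge1$. Then $\sqrt{\log n}$ can be replaced by $\sqrt{D+\log\log n}$.

So for $p=1$ and every integrable law on a Euclidean space, $S_n$ gives the correct power of $\log n$ as well as the correct power of $n$. We do not obtain a characterization up to constants, and we do not know whether $\mathcal W\asymp_p S_n$ always holds.

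Section 6 has three applications. We remove the factor $\sqrt{\log 2n}$ from (1), find the exponent for Ahlfors regular trees for every $p$, and exhibit a two-dimensional space with logarithmic correction $(\log n)^{3/4}$.

### Method and credit

The starting point is an idea of Kesseböhmer and Niemann [14]. They compute geometric-mean quantization dimensions by refining dyadic cubes until their mass falls below a threshold, and averaging the stopping depth against the measure. We apply this stopping rule to the balls of the metrics $d_s$. The main new step, in Section 4, shows that one deterministic metric $d_s$ controls the random Kantorovich potentials.

The radius $r_t$ also underlies the distance to a measure [7], and Lemma 3 is a variant of the density nets of [6]. The kernel $\kappa_s$ is modelled on Hajłasz gradients [12]. Optimizing over reweighted metrics is in the spirit of [13]. Lipschitz truncation was used for matching lower bounds in [2].

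Below, $c$ and $C$ denote absolute positive constants. The definition of $\Phi^*$ gives
$$\Phi(d_s)\le\Phi^*\max\{\Phi^*,\|s\|_p\}^{p-1}\quad\text{for every weight }s,\tag{3}$$
and, in the other direction,
$$\Phi(d_s)\le\tau(\tau+\|s\|_p)^{p-1}\ \text{ for every weight }s\quad\Longrightarrow\quad\Phi^*\le2^{p-1}\tau.\tag{4}$$

## 2. Mass-threshold partitions

Fix an admissible $\rho$ and drop it from the notation. The function $r_t$ is finite, $1$-Lipschitz for $\rho$, and nondecreasing in $t$. The open ball of radius $r_t(x)$ around $x$ has mass at most $t$. Every ball around $x$ of larger radius has mass greater than $t$.

**Lemma 3.** Let $0<t<1$ and $\eta>0$. There is a finite Borel partition of $E$ into cells $C_i$ of mass greater than $t$, with centres $z_i$ at mutual distances greater than $4\eta$, such that
$$\rho(x,z(x))\le4(r_t(x)+\eta)\qquad(x\in E).$$
Here $z(x)$ is the centre of the cell containing $x$.

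*Proof.* Put $g=r_t+\eta$. Given $z_1,\dots,z_{k-1}$, let
$$U_k=\{x:\rho(x,z_i)>4g(x)\text{ for all }i<k\}.$$
If $U_k$ is nonempty, choose $z_k\in U_k$ with $g(z_k)\le2\inf_{U_k}g$. For $i<k$ we have $z_k\in U_i$, so $g(z_i)\le2g(z_k)$ and
$$\rho(z_i,z_k)>4g(z_k)\ge2\max\{g(z_i),g(z_k)\}.$$
The balls $B(z_i,g(z_i))$ are therefore disjoint. Each has mass greater than $t$, so some $U_k$ is empty. Assign each point to its nearest centre, breaking ties by index. Then $C_i\supset B(z_i,g(z_i))$, and the distance bound holds because $U_k$ is empty. ∎

**Lemma 4.** $N_n(\rho)\le12\lceil\log_2n\rceil\,R_n(\rho)$.

*Proof.* Let $J=\lceil\log_2n\rceil$ and $t_j=\max\{2^{-j},1/n\}$ for $1\le j\le J$. Let $P_j$ be conditional expectation with respect to the partition of Lemma 3 at threshold $t_j$. Given $F$ and $V$ as in the definition of $N_n$, put $V_{J+1}=V$ and $V_j=P_jV_{j+1}$.

Each $V_j$ is centred and satisfies the last inequality in (2). For $j\le J$ it is constant on cells of mass greater than $t_j$. If its value on a cell is $v$, then $t_j|v|^4\le|v|^2/n$. Hence $|V_j|\le(nt_j)^{-1/2}$. Together with $|V|\le 1$, this gives $|V_{j+1}|\le\sqrt2\,(nt_j)^{-1/2}$ for $1\le j\le J$.

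The partition at $t_1=1/2$ has one cell, so $V_1=0$. Also,
$$\int|F-P_jF|\,d\mu\le2\int|F-F\circ z|\,d\mu\le8(a(t_j)+\eta).$$
Telescoping gives
$$\int\langle F,V\rangle\,d\mu=\sum_{j=1}^J\int\langle F-P_jF,V_{j+1}\rangle\,d\mu\le8\sqrt2\sum_{j=1}^J\frac{a(t_j)+\eta}{\sqrt{nt_j}}.$$
Let $\eta\to0$. ∎

**Lemma 5.** $\|r^d_{1/n}\|_p\le2^pR_n^*$.

*Proof.* Take the weight $s=r^d_{1/n}$, and let $s(x)>0$. On the open $d$-ball of radius $s(x)/2$ around $x$ we have $s\ge s(x)/2$. A chain from $x$ that leaves this ball therefore costs at least $(s(x)/2)^p$. The ball has mass at most $1/n$, so $r^{d_s}_{1/n}(x)\ge(s(x)/2)^p$. Thus $R_n(d_s)\ge2^{-p}\|s\|_p^p$, and the claim follows. ∎

## 3. The lower bound in Theorem 1

For admissible $\rho$ let
$$\Delta_\rho=\sup\Big\{\int f\,d(\mu-\mu_n):\ f\text{ is $1$-Lipschitz for }\rho\Big\}.$$
This is a continuous function of the sample.

**Proposition 6.** For $0<\alpha\le1$ we have $R_n(\rho)\le C_\alpha(\mathbb E\Delta_\rho^\alpha)^{1/\alpha}$, where $C_\alpha$ depends only on $\alpha$.

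*Proof.* Put $A=(\mathbb E\Delta_\rho^\alpha)^{1/\alpha}$ and $h(t)=a(t)/\sqrt{nt}$. We use the reverse Minkowski inequality: $Y\mapsto(\mathbb EY^\alpha)^{1/\alpha}$ is superadditive for sums and integrals of nonnegative variables.

*The smallest threshold.* Let $f(x)=\min_j\rho(x,X_j)$. Then $\Delta_\rho\ge\int f\,d\mu$, and
$$\mathbb P\big(f(x)\ge r_{1/n}(x)\big)\ge(1-1/n)^n\ge1/4.$$
Hence
$$a(1/n)\le4^{1/\alpha}A.\tag{5}$$

*A recursion.* Fix $t\in[1/n,1/2]$. Let $\theta=2^{-10}$ and
$$G=\{x:r_{\theta t}(x)<r_t(x)/16\}.$$
Consider families of points $z_i\in G$, with $l_i=r_t(z_i)$, such that $\rho(z_i,z_k)>(l_i+l_k)/8$ for $i\ne k$. The balls $B(z_i,l_i/16)$ are disjoint and have mass greater than $\theta t$. So there is a maximal such family, and it is finite.

By maximality, every $x\in G$ satisfies $\rho(x,z_i)\le(r_t(x)+l_i)/8$ for some $i$. Since $r_t$ is $1$-Lipschitz, this gives $\rho(x,z_i)\le2l_i/7$ and $r_t(x)\le2l_i$. The ball $B(z_i,2l_i/7)$ has mass at most $t$. Integrating separately over $G$ and its complement,
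$$a(t)\le2t\sum_il_i+16\,a(\theta t).\tag{6}$$

Let $\varphi_i=(l_i/8-\rho(\cdot,z_i))_+$. By the separation of the $z_i$, every sum $\sum\pm\varphi_i$ is $1$-Lipschitz. Hence
$$\Delta_\rho\ge\frac1n\sum_i|Y_i|,\qquad Y_i=\sum_{j=1}^n\Big(\varphi_i(X_j)-\int\varphi_i\,d\mu\Big).$$
The function $\varphi_i$ is at least $l_i/16$ on a set of mass at least $\theta t$, and vanishes on a set of mass at least $1/2$. So its variance satisfies $\sigma_i^2\ge c\,t\,l_i^2$. Since $nt\ge1$,
$$\mathbb EY_i^4\le n\sigma_i^2l_i^2+3n^2\sigma_i^4\le C(\mathbb EY_i^2)^2.$$
By the Paley–Zygmund inequality, $|Y_i|\ge c\,l_i\sqrt{nt}$ with probability at least $c$. Thus $\sqrt{t/n}\sum_il_i\le C_\alpha A$. As $16\sqrt\theta=1/2$, inequality (6) becomes
$$h(t)\le2C_\alpha A+\tfrac12h(\theta t).$$

For $t\in[\theta/n,1/n]$, (5) gives $h(t)\le32\cdot4^{1/\alpha}A$. The number $H=\sup_{[\theta/n,1/2]}h$ is finite and satisfies
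$$H\le\max\{2C_\alpha A+H/2,\ 32\cdot4^{1/\alpha}A\}.$$
The claim follows. ∎

Now let $s$ be a weight. Write $W=W_p(\mu_n,\mu)$ and let $\pi$ be an optimal coupling. By the inequalities of Hölder and Minkowski,
$$\Delta_{d_s}\le\int\kappa_s\,d\pi\le W\big(W+\|s\|_p+\|s\|_{L^p(\mu_n)}\big)^{p-1}.$$
Since $\mathbb E\|s\|^p_{L^p(\mu_n)}=\|s\|_p^p$, Hölder's inequality on the sample space gives both
$$\big(\mathbb E\Delta_{d_s}^{1/p}\big)^p\le\mathbb EW\,\big(\mathbb EW+2\|s\|_p\big)^{p-1}\tag{7}$$
and
$$\mathbb E\Delta_{d_s}\le\mathcal W\,\big(\mathcal W+2\|s\|_p\big)^{p-1}.\tag{8}$$
Proposition 6 with $\alpha=1/p$, together with (7) and (4), yields $R_n^*\le C_p\,\mathbb EW$. This is the lower bound in Theorem 1.

## 4. The upper bounds

**Proposition 7.** $\mathcal W\le8\|r^d_{1/n}\|_p+C_pN_n^*$.

This is the upper bound in Theorem 2. Lemma 4 gives $N_n^*\le12\lceil\log_2n\rceil R_n^*$, so with Lemma 5 it also completes the proof of Theorem 1.

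*Proof.* **Step 1: stop at mass $1/n$.** Apply Lemma 3 to $d$ with $t=1/n$. Put
$$m_i=\mu(C_i)>1/n,\qquad\nu_i=\mu_n(C_i),\qquad\nu=\sum_i\nu_i\delta_{z_i}.$$
Let $e=\|d(\cdot,z(\cdot))\|_p$ and $w=(\mathbb EW_p(\mu,\nu)^p)^{1/p}<\infty$. Moving each $X_j$ to its centre shows that
$$\mathcal W\le e+w,\qquad\text{where }e\le4\|r^d_{1/n}\|_p+4\eta.\tag{9}$$

**Step 2: potentials.** The random measure $\nu$ takes finitely many values. For each value, Kantorovich duality [17, Theorem 5.10] provides numbers $\psi_i$, indexed by the $i$ with $\nu_i>0$, such that
$$W_p(\mu,\nu)^p=\int f\,d\mu+\sum_i\nu_i\psi_i,\qquad f(x)=\min_{i:\,\nu_i>0}\big(d(x,z_i)^p-\psi_i\big).$$
Let $\ell(x)$ be the least value of $d(x,z_i)$ among the indices attaining this minimum. An optimal coupling is concentrated on pairs $(x,z_i)$ for which $i$ attains the minimum. Hence $\int\ell^p\,d\mu\le W_p(\mu,\nu)^p$. It follows that
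$$s(x)=\big(\mathbb E\,\ell(x)^p\big)^{1/p}$$
is a non-random weight with $\|s\|_p\le w$.

Use the index that defines $\ell(x)$ as a competitor at $y$. This gives
$$f(y)-f(x)\le(\ell(x)+d(x,y))^p-\ell(x)^p\le p\,d(x,y)\big(d(x,y)+\ell(x)\big)^{p-1}.$$
Let $p'=p/(p-1)\in(1,\infty]$. Exchanging $x$ and $y$ and applying Minkowski's inequality, we get
$$\|f(x)-f(y)\|_{L^{p'}(\mathbb P)}\le p\,\kappa_s(x,y).\tag{10}$$

Let $\bar f_i$ be the $\mu$-average of $f$ over $C_i$. Average the inequality $\psi_i\le d(x,z_i)^p-f(x)$ over $C_i$ and insert it in the duality formula. Since $\mathbb E\nu_i=m_i$,
$$w^p\le e^p+\mathbb E\sum_i(m_i-\nu_i)\bar f_i.\tag{11}$$

**Step 3: the linear part of the potential.** Define a vector $V(x)$ with coordinates
$$V_i(x)=\frac{\mathbf 1_{C_i}(x)-m_i}{\sqrt{nm_i}}.$$
It is centred, and $\int\langle v,V\rangle^2d\mu\le|v|^2/n$. On $C_k$ we have $|V|^2=(1/m_k-1)/n\le1$. So $V$ satisfies (2).

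Let $\Gamma=\sum_jV(X_j)$, so that $\Gamma_i=\sqrt{n/m_i}\,(\nu_i-m_i)$. For $x\in C_k$ we have $\langle\Gamma,V(x)\rangle=\nu_k/m_k-1$. With $F(x)=-\mathbb E[f(x)\Gamma]$, this gives
$$\mathbb E\sum_i(m_i-\nu_i)\bar f_i=\int\langle F,V\rangle\,d\mu.\tag{12}$$

For a unit vector $v$, the variable $\langle v,\Gamma\rangle$ is a sum of independent centred variables bounded by $1$, with total variance at most $1$. By Bernstein's inequality its $L^p(\mathbb P)$ norm is at most a constant $K_p\ge1$. Hölder's inequality and (10) now give
$$|F(x)-F(y)|\le pK_p\,\kappa_s(x,y).$$
Summing along chains shows that $F$ is $pK_p$-Lipschitz for $d_s$.

**Step 4: conclusion.** By (11), (12), (3) and $\|s\|_p\le w$,
$$w^p\le e^p+pK_pN_n(d_s)\le e^p+pK_pN_n^*\max\{N_n^*,w\}^{p-1}.$$
If $w>\max\{e,N_n^*\}$, dividing by $w^{p-1}$ gives $w\le e+pK_pN_n^*$. Otherwise this inequality is trivial. Combine it with (9) and let $\eta\to0$. ∎

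## 5. The lower bounds in Theorem 2

**Proposition 8.** For admissible $\rho$,
$$N_n(\rho)\le C\sqrt{\log n}\;\mathbb E\Delta_\rho.$$
If $\rho$ has the doubling property of Theorem 2, then $\sqrt{\log n}$ can be replaced by $\sqrt{D+\log\log n}$.

With (8) and (4), this gives the required bounds on $N_n^*$. Lemma 5 and Theorem 1 give $\|r^d_{1/n}\|_p\le C_p\mathcal W$. So the proposition completes the proof of Theorem 2.

*Proof.* Let $A=\mathbb E\Delta_\rho$. If $A=0$, then $N_n(\rho)=0$ by Proposition 6 and Lemma 4. Otherwise apply Lemma 3 with $t=1/n$ and $\eta=A$. The set $T$ of centres has fewer than $n$ points, at mutual distances greater than $4A$. By (5),
$$\int\rho(x,z(x))\,d\mu\le20A.\tag{13}$$

**Step 1: random signs.** For a signed measure $\sigma$ of total mass zero on $T$, let $\|\sigma\|$ be the supremum of $\sigma(f)$ over $1$-Lipschitz $f:T\to\mathbb R$. Let $\varepsilon_i$ be independent uniform signs, and put
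$$m_i=\mu(C_i),\qquad y_i=\delta_{z_i}-\sum_km_k\delta_{z_k},\qquad\xi=\sum_i\varepsilon_i\sqrt{m_i/n}\;y_i.$$
We claim that
$$\mathbb E\|\xi\|\le CA.\tag{14}$$

Let $I_j$ be the index of the cell containing $X_j$. Real Lipschitz functions extend from $T$ to $E$ with the same constant, so (13) gives $\mathbb E\|\frac1n\sum_jy_{I_j}\|\le41A$. By symmetrization [15, Lemma 6.3],
$$\mathbb E\Big\|\frac1n\sum_iZ_iy_i\Big\|\le82A,\qquad Z_i=\sum_{j:\,I_j=i}\varepsilon_j',$$
where the $\varepsilon'_j$ are further independent signs.

The vector $(Z_i)$ has the same law as $(\varepsilon_i|Z_i|)$. Moreover $\mathbb EZ_i^2=nm_i\ge1$ and $\mathbb EZ_i^4\le4(nm_i)^2$, so $\mathbb E|Z_i|\ge\frac12\sqrt{nm_i}$. Jensen's inequality and the contraction principle [15, Theorem 4.4] prove (14).

**Step 2: a relaxation.** Call a function $f:T\to\mathbb R$ depending on the signs $\varepsilon_i$ *mean-square Lipschitz* if
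$$\mathbb E|f(x)-f(y)|^2\le\rho(x,y)^2\qquad(x,y\in T).$$
Let $H$ be the supremum of $\mathbb E\,\xi(f)$ over such $f$. It is finite because $T$ is finite.

Given $F$ and $V$ as in the definition of $N_n$, put $u_i=\sqrt{n/m_i}\int_{C_i}V\,d\mu$. By (2) and Cauchy–Schwarz, $\sum_i\langle v,u_i\rangle^2\le|v|^2$. So $f=\langle F,\sum_i\varepsilon_iu_i\rangle$ is mean-square Lipschitz. Since $V$ is centred, $\mathbb E\,\xi(f)=\int\langle F\circ z,V\rangle\,d\mu$. By (13) and $|V|\le1$,
$$N_n(\rho)\le20A+H.$$

Replacing $f$ by $\sum_i\varepsilon_i\,\mathbb E[\varepsilon_if]$ preserves $\mathbb E\,\xi(f)$. By Bessel's inequality it also preserves the mean-square condition. To bound $H$ we may therefore assume that $f$ is linear in the signs. Hoeffding's inequality then gives
$$\mathbb P\big(|f(x)-f(y)|>u\rho(x,y)\big)\le2e^{-u^2/2}.\tag{15}$$

**Step 3: general spaces.** A union bound over fewer than $n^2$ pairs gives $\mathbb E\operatorname{Lip}(f)^2\le C\log n$. Kahane's inequality [15, Theorem 4.7] and (14) give $\mathbb E\|\xi\|^2\le CA^2$. By Cauchy–Schwarz, $H\le CA\sqrt{\log n}$.

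**Step 4: doubling spaces.** By Jensen's inequality, $\|y_i\|/n\le\sqrt{m_i/n}\,\|y_i\|\le\mathbb E\|\xi\|$. Hence $\rho(z_i,z_k)=\|y_i-y_k\|\le CnA$. All nonzero distances in $T$ thus lie in $[4A,CnA]$, a range of $O(\log n)$ dyadic scales.

For $0<\delta\le1$, the set $T\cap B(x,r)$ is covered by at most $(C/\delta)^D$ balls of radius $\delta r$. By (15) and Dudley's inequality in tail form [16, Theorem 8.1.6], for $x\in T$ and $u\ge0$,
$$\mathbb P\Big(\max_{y\in T\cap B(x,r)}|f(x)-f(y)|>Cr(\sqrt D+u)\Big)\le2e^{-u^2}.$$

Let $\lambda=C_1\sqrt{D+\log\log n}\ge2$, with $C_1$ a large absolute constant. Call $x\in T$ *good* if $|f(x)-f(y)|\le\lambda\rho(x,y)$ for all $y\in T$. A union bound over the dyadic scales gives
$$\mathbb P(x\text{ is not good})\le C(\log n)\,e^{-c\lambda^2}\le\frac1{512\lambda^4}.$$

Let $g$ be a $\lambda$-Lipschitz function on $T$ that agrees with $f$ at the good points, and put $h=f-g$. The increment $h(x)-h(y)$ vanishes when both points are good. Its $L^4(\mathbb P)$ norm is at most $(3^{1/4}+\lambda)\rho(x,y)\le2\lambda\rho(x,y)$. By Cauchy–Schwarz,
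$$\mathbb E|h(x)-h(y)|^2\le4\lambda^2\rho(x,y)^2\,(256\lambda^4)^{-1/2}=\tfrac14\rho(x,y)^2.$$
So $2h$ is mean-square Lipschitz, and
$$\mathbb E\,\xi(f)=\mathbb E\,\xi(g)+\mathbb E\,\xi(h)\le\lambda\,\mathbb E\|\xi\|+H/2.$$
Taking the supremum over $f$ and using (14) gives $H\le C\lambda A$. ∎

## 6. Applications

### The lower bound in (1) holds without the logarithm

**Corollary 9.** For every power of two $k\le n$,
$$\sqrt{k/n}\;b_{k,1}\le C\,\mathbb EW_1(\mu_n,\mu).$$

*Proof.* Write $a=a_d$. By Theorem 1 it suffices to show $b_{k,1}\le C\sqrt{n/k}\,R_n(d)$. Lemma 3 gives $b_{1,1}\le4a(1/2)$, which settles $k=1$.

Let $k=2^J\ge2$. For $1\le j\le J$ let $T_j$ be the set of centres at threshold $2^{-j}$. Form a tree with levels $T_j$ by joining each point of $T_{j+1}$ to a nearest point of $T_j$. The cells belonging to $T_{j+1}$ have mass greater than $2^{-j-1}$, so
$$\sum_{z\in T_{j+1}}d(z,T_j)\le2^{j+1}\int\big(d(x,T_{j+1})+d(x,T_j)\big)\,d\mu\le2^{j+4}\big(a(2^{-j})+\eta\big).$$

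Move $\mu$ to $T_J$, at cost at most $4(a(2^{-J})+\eta)$. Order $T_J$ so that the descendants of each vertex are consecutive, and round the cumulative masses down to multiples of $1/k$. The result is a competitor for $b_{k,1}$. The mass below each vertex changes by less than $1/k$, so the rounding costs at most $1/k$ times the total edge length. Letting $\eta\to0$,
$$b_{k,1}\le16\sum_{j=1}^J2^{j-J}a(2^{-j})\le C\sqrt{n/k}\,R_n(d).\qquad∎$$

### Geodesic spaces and trees

**Corollary 10.** Let $E$ be a compact geodesic space of diameter $1$, with $\mu(B(x,r))\asymp r^Q$ for $x\in E$ and $0<r\le1$. Put
$$\gamma=\frac{p+Q-1}{2pQ},\qquad\tau_n=\max\{n^{-1/Q},n^{-\gamma}\}.$$
Then $\mathcal W\lesssim\tau_n\log n$. If $E$ is a real tree, then also $\mathbb EW_p(\mu_n,\mu)\gtrsim\tau_n$. The implied constants do not depend on $n$.

For example, the Vicsek fractal is bi-Lipschitz to such a tree, with $Q=\log5/\log3$. Its exponent for $p=2$ is $\gamma\approx0.4206$. The bounds of [4, Corollary 1.8] only place it in $[1/4,1/2]$.

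*Proof. Upper bound.* Fix a weight $s$ and $t\in[1/n,1/2]$. Choose $r\asymp t^{1/Q}$, with $r\le1$, such that all balls of radius $r$ have mass at least $2t$. Put
$$u=r(nt)^{-1/(2Q)}\le r,\qquad\sigma(x)^p=r^{-Q}\int_{B(x,2r)}s^p\,d\mu.$$
By Fubini's theorem, $\|\sigma\|_p\lesssim\|s\|_p$. By Markov's inequality, the points $y\in B(x,r)$ with $s(y)\lesssim\sigma(x)$ have total mass greater than $t$.

For such a $y$, mark the points at distances $u,2u,\dots$ from $x$ on a geodesic to $y$. The balls of radius $u/3$ around them are disjoint and lie in $B(x,2r)$. In each ball choose a point $x_i$ where $s^p$ is at most its average on that ball. The chain $x,x_1,x_2,\dots,y$ has at most $2r/u$ steps, each of length at most $2u$, and
$$s(y)^p+\sum_is(x_i)^p\lesssim(r/u)^Q\sigma(x)^p.$$
Hölder's inequality therefore gives
$$r_t^{d_s}(x)\lesssim ru^{p-1}+u\,s(x)^{p-1}+u\,(r/u)^{(1+Q(p-1))/p}\sigma(x)^{p-1}.$$
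Integrate and multiply by $(nt)^{-1/2}=(u/r)^Q$. This yields
$$\frac{a_{d_s}(t)}{\sqrt{nt}}\lesssim m^p+m\|s\|_p^{p-1},\qquad m=u\,(u/r)^{(Q-1)/p}\asymp t^{1/Q}(nt)^{-\gamma}.$$
The last expression is a power of $t$, so it is largest at an endpoint, and $m\lesssim\tau_n$. By (4), $R_n^*\lesssim\tau_n$. Now apply Theorem 1.

*Lower bound.* Lemma 5 gives $R_n^*\gtrsim n^{-1/Q}$. Let $P$ be the nearest-point projection onto a geodesic segment of length $1$, which we identify with $[0,1]$. In a real tree, $Px\ne Py$ implies
$$d(x,y)=d(x,Px)+|Px-Py|+d(y,Py).$$

Take $u=n^{-1/(2Q)}$ and $s(x)=u\,\mathbf 1_{\{d(x,Px)\le u\}}$. Then $\|s\|_p^p\lesssim u^{p+Q-1}$. If $Px\neq Py$, then $d(x,y)+s(x)\ge u$. Hence $d_s(x,y)\ge u^{p-1}|Px-Py|$ for all $x,y$.

Let $m_0$ be a median of $P$. A set of mass greater than $1/2$ meets both $\{P\le m_0\}$ and $\{P\ge m_0\}$. So $r^{d_s}_{1/2}(x)\ge u^{p-1}|Px-m_0|$. Since $\mu$ has full support, $\int|P-m_0|\,d\mu>0$. Thus
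$$R_n(d_s)\gtrsim n^{-1/2}u^{p-1}=u^{p+Q-1},$$
and $R_n^*\gtrsim u^{(p+Q-1)/p}=n^{-\gamma}$. Apply Theorem 1 again. ∎

### An intermediate logarithmic correction

In dimension two, $\sqrt n\,\mathbb EW_1(\mu_n,\mu)$ has order $\sqrt{\log n}$ for the square [1] and order $\log n$ for $\{1,2,3,4\}^{\mathbb N}$. Theorem 2 detects behaviour between these.

**Corollary 11.** Let $\mu$ be uniform on $(\mathbb R/\mathbb Z)\times\{0,1\}^{\mathbb N}$, with the sum metric. For large $n$,
$$\frac{(\log n)^{3/4}}{\sqrt{n\log\log n}}\ \lesssim\ \mathbb EW_1(\mu_n,\mu)\ \lesssim\ \frac{(\log n)^{3/4}}{\sqrt n}.$$

*Proof.* The space is doubling and $r_{1/n}\asymp n^{-1/2}$. Let $L=\lceil\log_2n\rceil$ and $b=L^{-1/2}$. By Theorem 2 it suffices to show $N_n(d)\asymp n^{-1/2}L^{3/4}$.

Use the orthonormal basis $e_m\otimes h_{k,i}$. Here $(e_m)_{m\in\mathbb Z}$ is the real trigonometric system, and the $h_{k,i}$ are the $2^k$ Haar functions of level $k\ge0$. The constant function counts as level $-1$.

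*Upper bound.* Let $F$ be $1$-Lipschitz and, without loss of generality, centred. Put $c_{m,k}^2=\sum_i|\hat F(m,k,i)|^2$. The Lipschitz conditions in the two variables give
$$\sum_{m,k}m^2c_{m,k}^2\lesssim1,\qquad\sum_mc_{m,k}^2\lesssim4^{-k}.$$
If $V$ satisfies (2), each of its coefficients has norm at most $n^{-1/2}$. The part of $F$ at levels $k>L$ is uniformly $O(1/n)$. Splitting at $|m|=b2^k$ and using Cauchy–Schwarz,
$$\sqrt n\int\langle F,V\rangle\,d\mu\lesssim1+\sum_{k\le L}\sum_m2^{k/2}c_{m,k}\lesssim L\sqrt b+\sqrt{L/b}=2L^{3/4}.$$

*Lower bound.* For $L/4\le k\le L/2-2$, let $U_k$ be the vector of all $e_m\otimes h_{k,i}$ with $1\le|m|\le b2^k$. Its squared norm is the constant $q_k=2^{k+1}\lfloor b2^k\rfloor\asymp b4^k$. Put
$$V=n^{-1/2}\bigoplus_kU_k,\qquad F=\bigoplus_k2^{-k}q_k^{-1/2}U_k.$$
Then $V$ satisfies (2), because $\sum_kq_k\le n$.

The derivative of $F$ along the circle has squared norm $O(Lb^2)=O(1)$. If two sequences share a prefix of length $l$, only the blocks $k\ge l$ differ, so $F$ changes by $O(2^{-l})$. Thus $F$ is $O(1)$-Lipschitz. Finally,
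$$\int\langle F,V\rangle\,d\mu=n^{-1/2}\sum_k2^{-k}\sqrt{q_k}\asymp n^{-1/2}L^{3/4}.\qquad∎$$
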